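\documentclass[11pt]{article}
\usepackage{amsmath}

\begin{document}
\def\Tr{{\rm Tr}}

\begin{center}
{\Large\bf The One-Loop Gauge Dependence of the $k_T$-Factorization for $\gamma^*\pi\to\gamma$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
We calculate the gauge dependence of the one-loop hard part for $\gamma^*\pi\to\gamma$ to all powers of $k_T$. In the general covariant gauge the disputed light-cone singularity cancels, but a finite term remains which is nonzero for every $k_T\neq0$. Under a non-covariant change of Feynman gauge the hard part varies already at leading power, by an elementary function of $k_T^2/(xQ^2)$. Both effects survive in the form factor.
\end{abstract}
\vskip 1cm

In the $k_T$-factorization \cite{LiSt} an exclusive amplitude is a convolution of hadron wave functions with a hard part, and both depend on the transverse momenta of partons. The approach remains in use for form factors and $B$-decays (see e.g.\ \cite{CCY}). The $k_T$-dependence of the hard part is obtained by putting the partons off shell, so its gauge invariance has to be checked.

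The test case is $\gamma^*\pi\to\gamma$, where no gluon is exchanged at tree-level. Nandi and Li computed the one-loop hard part in Feynman gauge and argued that it is gauge invariant to all orders \cite{NLi}. Feng, Ma and Wang found a gauge-dependent light-cone singularity in the general covariant gauge \cite{FMW0}. Li and Mishima cancelled it with contributions from large semicircles in the $q^-$-plane \cite{LiM,LiM2}. Their method was rejected in \cite{FMW1,FMW2} as contour dependent and incompatible with translation invariance. Ref.~\cite{FMW2} also reported a soft divergence in an axial gauge, and showed that the tree-level hard part of $\gamma^*\pi\to\pi$ is gauge dependent. Chen and Li replied that such tree-level terms are power corrections which cancel against three-parton contributions \cite{ChLi}. At one-loop the debate has concerned singular and logarithmic terms. As observed in \cite{FMW2}, the complete gauge-dependent part had not been calculated, and we know of no later calculation.

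In this note we calculate it. We first reduce the difference between any linear gauge and Feynman gauge to one formula, Eq.~(\ref{master}). For the general covariant gauge the result is a convergent integral of a positive function, Eq.~(\ref{alpha}). It is power suppressed, but it never vanishes for $k_T\ne0$. We then give a change of gauge, free of any ambiguity of prescription, under which the hard part changes at leading power, Eq.~(\ref{leading}). Finally we perform the convolution with the pion wave function. The conclusion of \cite{FMW2} is thereby established for this process without the contested singularities, with explicit coefficients, and for the form factor itself.

\par\vskip10pt
{\bf 1.} We write vectors as $a^\mu=(a^+,a^-,\vec a_T)$ with $a^2=2a^+a^--a_T^2$, and set $a_\perp^\mu=(0,0,\vec a_T)$. Further notations are
\[
\hat a=\gamma\cdot a,\qquad S(a)=\frac{\hat a}{a^2},\qquad \bar x=1-x,\qquad \int_q=\int\frac{d^4q}{(2\pi)^4},\qquad a_s=\frac{g_s^2C_F}{16\pi^2}.
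\]
Feynman's $+i0$ is understood, and integrals are dimensionally regularized until they are convergent. The pion has the momentum $P=(P^+,0,\vec 0)$, the real photon has $p=(0,p^-,\vec 0)$, and $Q^2=2P^+p^-$. The factorization reads
\begin{align}
F&=\int_0^1dx\int d^2k_T\,\phi(x,k_T)H(x,k_T),\label{fact}\\
\phi(x,k_T)&=\int\frac{dz^-d^2z_T}{(2\pi)^3}e^{ixP^+z^--i\vec k_T\cdot\vec z_T}
\langle0|\bar q(0)L_u^\dagger(\infty,0)\gamma^+\gamma_5L_u(\infty,z)q(z)|\pi(P)\rangle\Big|_{z^+=0}.\nonumber
\end{align}
The gauge links run along $u=(u^+,u^-,\vec 0)$ with $u^2\neq0$, and we use their usual Feynman rules, in which a link at infinity does not contribute. Gluon exchanges between links are included, as in \cite{FMW0,LiM}. One may also divide $\phi$ by a gauge-invariant soft factor \cite{LiM}, which drops out when two gauges are compared.

The diagrams of the form factor fall into two classes, according to the order of the photon vertices on the quark line. The classes are related by $x\leftrightarrow\bar x$. We let $H$ and $F$ refer to the class in which the quark meets the real photon first.

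Following \cite{NLi}, the pion is replaced by a quark with the momentum $k=(xP^+,0,\vec k_T)$ and an antiquark with the momentum $-k'=P-k$. Their spins are projected with $\Pi=\gamma_5\hat P$. Since $\hat P\hat P=0$,
\begin{equation}
\hat k\,\Pi=\hat k_\perp\Pi=\Pi\,\hat k_\perp=\Pi\,\hat k'.\label{proj}
\end{equation}
The hard part is defined by
\begin{equation}
H^{(0)}=\frac1\Delta,\qquad \Delta=xQ^2+k_T^2,\qquad H^{(1)}=F^{(1)}-H^{(0)}\otimes\phi^{(1)}.\label{match}
\end{equation}

We will take the difference in Eq.~(\ref{match}) before any loop integration. For a quark entering with an arbitrary momentum $l$, let
\[
x_l=l^+/P^+,\qquad y=l^-/p^-,\qquad \Delta_l=x_lQ^2+l_T^2 .
\]
The tree-level vertices of $F$ and of $H^{(0)}\otimes\phi$ are
\begin{equation}
\Gamma_F(l)={\cal N}\epsilon_{\mu\nu}\gamma^\mu S(l-p)\gamma^\nu,\qquad
\Gamma_W(l)=\frac{\gamma^+\gamma_5}{4P^+\Delta_l}.
\end{equation}
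Here $\epsilon_{\mu\nu}$ is the antisymmetric tensor of the transverse plane, which projects out the form factor. The constant ${\cal N}$ is fixed by $\Tr[\Pi\Gamma_F(k)]=1/\Delta$. For any vector $V$ one then has
\begin{equation}
\Tr[\gamma_5\hat V\Gamma_F(l)]=\frac{(y-1)V^+/P^+-x_lV^-/p^-}{(l-p)^2},\qquad
\Tr[\gamma_5\hat V\Gamma_W(l)]=\frac{V^+}{P^+\Delta_l}.\label{trace}
\end{equation}
The vertices which absorb in addition a gluon of momentum $q$ are, without the factor $g_sT^a$,
\begin{align}
\Gamma_F^\rho(l,q)&={\cal N}\epsilon_{\mu\nu}\gamma^\mu S(l+q-p)\gamma^\rho S(l-p)\gamma^\nu,\nonumber\\
\Gamma_W^\rho(l,q)&=\frac{u^\rho}{u\cdot q}\,[\Gamma_W(l)-\Gamma_W(l+q)].
\end{align}
Every one-loop diagram has the color factor $C_F$, so the two-gluon vertices $\Gamma^{\rho\sigma}(l,q,q')$ are needed only summed over the orderings of the gluons. Both sets of vertices obey the same Ward identities. Hence their differences $R=\Gamma_F-\Gamma_W$ satisfy
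\begin{equation}
q_\rho R^\rho(l,q)=R(l)-R(l+q),\qquad
q_\rho R^{\rho\sigma}(l,q,q')=R^\sigma(l,q')-R^\sigma(l+q,q').\label{ward}
\end{equation}
The tree-level matching is the statement
\begin{equation}
\Tr[\Pi R(k)]=0.\label{zero}
\end{equation}

In a linear gauge the gluon propagator is $-id_{\rho\sigma}/q^2$, with
\begin{equation}
d_{\rho\sigma}=g_{\rho\sigma}-q_\rho b_\sigma(q)-b_\rho(q)q_\sigma,\qquad b(-q)=-b(q).
\end{equation}
From now on $l=k-q$ and $l'=k'-q=l-P$. Apart from the self-energies of the external legs, which we treat below, the sum of all diagrams is
\begin{align}
H^{(1)}=-ig_s^2C_F\int_q\frac{d_{\rho\sigma}}{q^2}\,\Tr\,\Pi\Big\{&\gamma^\sigma S(l')R(l)S(l)\gamma^\rho+R^\sigma(l,q)S(l)\gamma^\rho\nonumber\\
&+\gamma^\sigma S(l')R^\rho(k,-q)+\tfrac12R^{\rho\sigma}(k,-q,q)\Big\}.\label{all}
\end{align}
We contract the braces with $q_\rho b_\sigma+b_\rho q_\sigma$, using Eq.~(\ref{ward}) and
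\begin{equation}
S(l)\hat q=S(l)\hat k-1,\qquad \hat qS(l')=\hat k'S(l')-1.\label{legs}
\end{equation}
The terms without an explicit $\hat k$ or $\hat k'$ add up to
\[
-\hat bS(l')R(k)-R(k)S(l)\hat b-\tfrac12b_\rho\big[R^\rho(k-q,q)+R^\rho(k+q,-q)+R^\rho(k,q)+R^\rho(k,-q)\big].
\]
The square bracket is even in $q$ and $b$ is odd, so this piece integrates to zero. The difference from Feynman gauge is therefore
\begin{align}
\delta H^{(1)}=ig_s^2C_F\int_q\frac1{q^2}\,\Tr\,\Pi\Big\{&\big[\hat bS(l')R(l)+b_\rho R^\rho(l,q)\big]S(l)\hat k\nonumber\\
&+\hat k'S(l')\big[R(l)S(l)\hat b+b_\rho R^\rho(k,-q)\big]\nonumber\\
&-\hat bS(l')R(k)-R(k)S(l)\hat b\Big\}.\label{master}
\end{align}
Moving a change of gauge onto the external legs is a standard use of Ward identities \cite{LKF,Nielsen}, and it also underlies the argument of \cite{NLi}. Our task is to evaluate what is left. The matching condition (\ref{zero}) does not make $R(l)$ vanish for $l^-\neq0$, and it does not make $R^\rho$ vanish.

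We will use $b\propto q/q^2$ and $b\propto q_\perp/q^2$. For these the integrals in the last line of Eq.~(\ref{master}) have the form $c_1+c_2\hat k\hat k_\perp$ on the quark side and $c_1+c_2\hat k_\perp\hat k'$ on the antiquark side. By Eq.~(\ref{proj}) they act on $\Pi$ as numbers, and the last line vanishes by Eq.~(\ref{zero}). The external self-energies drop out for the same reason, whatever weight they are given. The other integrals converge in the ultraviolet. They are unaffected by renormalization and can be evaluated in four dimensions.

\par\vskip10pt
{\bf 2.} The general covariant gauge has $d_{\rho\sigma}=g_{\rho\sigma}-\alpha q_\rho q_\sigma/q^2$. We begin with the light-cone singularity. Contracted with $q_\rho q_\sigma$, the four terms of the wave function in Eq.~(\ref{all}) become
\begin{align}
&[\hat k'S(l')-1]\,\Gamma_W(l)\,[S(l)\hat k-1], &&[\Gamma_W(l)-\Gamma_W(k)]\,[S(l)\hat k-1],\nonumber\\
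&[\hat k'S(l')-1]\,[\Gamma_W(l)-\Gamma_W(k)], &&\Gamma_W(l)-\Gamma_W(k),\label{four}
\end{align}
where $q\to-q$ has been used in the last one. They contain the integral
\[
Z=\int_q\frac1{(q^2)^2\Delta_l}
\]
with the coefficients $+1,-1,-1,+1$. The $q^-$-integral in $Z$ vanishes for $q^+\ne0$. Nevertheless $Z$ is not zero: it is concentrated at $q^+=0$ \cite{Yan,LiM} and is infrared divergent.

In \cite{FMW0} the first three diagrams were evaluated by residues, which omits $Z$, while $Z$ was kept in the fourth. The singularity found there is that of this unpaired $Z$, as one sees from Eqs.~(18), (19) and (22) of that paper. Because the four coefficients sum to zero, $Z$ cancels under any prescription applied to all four diagrams. This confirms the cancellation claimed in \cite{LiM}. It needs neither a cut-off on $q^-$ nor a choice of contours, so the objections of \cite{FMW1,FMW2} do not arise.

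The four terms in Eq.~(\ref{four}) sum to
\[
\hat k'S(l')\Gamma_W(l)S(l)\hat k-\Gamma_W(k)S(l)\hat k-\hat k'S(l')\Gamma_W(k)+\Gamma_W(k),
\]
and the same holds for $\Gamma_F$. In the difference the last three terms integrate to multiples of $R(k)$ and drop out. With $\hat k\Pi\hat k'=-k_T^2\Pi$ we obtain
\begin{equation}
\delta_\alpha H^{(1)}=-i\alpha g_s^2C_F\,k_T^2\int_q\frac{K(l)}{(q^2)^2},\qquad K(l)=\Tr[R(l)S(l)\Pi S(l')].\label{box}
\end{equation}
The links have entered only through Eq.~(\ref{ward}). Hence Eq.~(\ref{box}) holds for every gauge-invariant choice of them.

To find $K$ we use $\hat l\Pi\hat l'=\gamma_5\hat V$ with $V=l^2P-2(l\cdot P)l$. The relevant components are $V^+=-l_T^2P^+$ and $V^-=-y^2Q^2p^-$. Eq.~(\ref{trace}) and the identity $l_T^2=-\bar x_ll^2-x_ll'^2$ give
\begin{align}
K(l)&=\frac1{l^2l'^2}\left[\frac{l_T^2+yl^2}{(l-p)^2}+\frac{l_T^2}{\Delta_l}\right]
=\sum_{\theta=0,1}\frac{(-1)^\theta}{D_\theta}\left[\frac{x_l}{l^2}+\frac{\bar x_l-\theta y}{l'^2}\right],\label{K}\\
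D_\theta&=\theta x_lyQ^2-\Delta_l+i0 .\nonumber
\end{align}
The form factor corresponds to $\theta=1$ and the wave function to $\theta=0$. For $x_l$ outside $[0,1]$ all poles in $l^-$ lie on one side of the real axis. The restriction $0<x_l<1$ in the convolution is thus automatic, and the $i0$ in $D_0$ is immaterial.

Each term has the denominators $(q^2)^2$, $(l-jP)^2$ and $D_\theta$, with $j=0$ or $1$. We combine them with Feynman parameters $0<s,t<1$:
\[
\bar s\,q^2+s\bar t\,(l-jP)^2+st\,D_\theta=2\beta\,\tilde l^+\tilde l^--\tilde l_T^{\,2}-M^2,\qquad \beta=1-(1-\theta)st .
\]
The shifted momentum $\tilde l$ is defined by
\begin{equation}
x_l=\frac{\bar sx+js\bar t}\beta+\frac{\tilde l^+}{P^+},\qquad y=\frac{st}\beta+\frac{\tilde l^-}{p^-},\qquad l_\perp=\bar sk_\perp+\tilde l_\perp .\label{shift}
\end{equation}
One finds $\beta M^2=sX_j$ for $\theta=1$ and $\beta M^2=sY_j$ for $\theta=0$, where
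\begin{equation}
X_j=\bar s\,(k_T^2+txQ^2)+j\,st\bar t\,Q^2,\qquad Y_j=X_j-s\bar st\,k_T^2>0 .\label{XY}
\end{equation}
Terms odd in $\tilde l$ vanish, and the remaining integrals are
\begin{equation}
\int_q\frac{\{1,\ \tilde l_T^{\,2}\}}{(q^2)^2(l-jP)^2D_\theta}\ \to\ \frac i{16\pi^2}\int_0^1ds\,dt\,\frac{s\bar s}\beta\left\{\frac1{M^4},\ \frac1{M^2}\right\}.\label{loop}
\end{equation}
For both values of $\theta$, the shift turns the two numerators in Eq.~(\ref{K}) into $\bar sx/\beta$ and $\bar s\bar x/\beta$. The form factor and the wave function therefore differ only by the replacement $X_j\to Y_j$. Each has a soft divergence at $s=0$. A gluon mass $\lambda$ regularizes it through $k_T^2\to k_T^2+\lambda^2/s$ in Eq.~(\ref{XY}), and can be removed in the difference. The complete dependence on the gauge parameter is
\begin{equation}
\delta_\alpha H^{(1)}=\alpha\,a_s\,A,\qquad A=xA_0+\bar xA_1,\qquad
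A_j=k_T^2\int_0^1ds\,dt\,\frac{\bar s^2}s\left(\frac1{Y_j^2}-\frac1{X_j^2}\right).\label{alpha}
\end{equation}
The integrand is positive, and it decreases when the same positive number is added to $X_j$ and $Y_j$. Performing the $t$-integral for $j=0$, we have
\begin{equation}
0<A_1<A_0=\int_0^1\frac{k_T^2\,ds}{\Delta(\Delta-sk_T^2)}=\frac1\Delta\ln\left(1+\frac{k_T^2}{xQ^2}\right).\label{A0}
\end{equation}
Therefore the gauge-dependent part of $H^{(1)}$ is finite, and it is nonzero at every point with $0<x<1$ and $k_T\neq0$.

Next we determine its size. Let $v=\bar sx+s$, so that $\int_0^1ds/v=|\ln x|/\bar x$ and $\int_0^1ds/v^2=1/x$. The integrand of $A_1$, including the prefactor, is at most $2t\bar s^3k_T^4/Y_1^3$, where
\[
Y_1=\bar s(1-st)k_T^2+t(\bar sx+s\bar t)Q^2 .
\]
For $t<1/2$ we have $Y_1\ge(\bar sk_T^2+tvQ^2)/2$, and the $t$-integral is at most $8k_T^2/(v^2Q^4)$. For $t>1/2$ we use $Y_1\ge\bar s^2k_T^2$ in one factor and $Y_1\ge(\bar sx+s\bar t)Q^2/2$ in the other two. The $t$-integral is then at most $8k_T^2/(xvQ^4)$. Together with Eq.~(\ref{A0}) this gives
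\begin{equation}
A\le(9+8|\ln x|)\,\frac{k_T^2}{xQ^4}.\label{Abound}
\end{equation}
For $k_T\to0$ at fixed $x$ the part with $t>1/2$ is $O(k_T^4)$, because there $Y_1\ge\bar sxQ^2/2$. In the other part we rescale $t$ by $k_T^2/Q^2$, and the first estimate above allows the limit under the integral. This gives $Q^4A_1/k_T^2\to\int_0^1ds\,\bar s^2/v^2$, and hence
\begin{equation}
A=\frac{2k_T^2}{x\bar xQ^4}\left[1+\frac{x\ln x}{\bar x}+o(1)\right].\label{Alim}
\end{equation}

The positivity is not special to a real photon. Take $p=(-\xi P^+,p^-,\vec 0)$ with $\xi>0$, so that both photons are space-like. Then $x_l$ is replaced by $x_l+\xi$ in $\Delta_l$, in $D_\theta$ and in Eq.~(\ref{trace}). The two numerators in Eq.~(\ref{K}) become $x_l+\theta\xi y$ and $\bar x_l-\theta(1+\xi)y$, while the shift of $x_l$ acquires the term $-\theta\xi st$. The shifted numerators are unchanged, and $X_j$ and $Y_j$ both increase by $t(1-st)\xi Q^2$. Eq.~(\ref{alpha}) thus holds with $A>0$ for $\gamma^*\pi\to\gamma^*$ too.

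\par\vskip10pt
{\bf 3.} For $\gamma^*\pi\to\gamma$ the $k_T$-factorization is designed for the region $k_T^2\sim xQ^2\ll Q^2$ \cite{NLi,LiM2}. Leading power in this region means the limit $x\to0$ at a fixed value of
\begin{equation}
r=\frac{k_T^2}{xQ^2+k_T^2},\qquad 0<r<1 .
\end{equation}
By Eq.~(\ref{Abound}), $A/H^{(0)}=O(x\ln x)$ in this limit. Within covariant gauges, the leading-power invariance asserted in \cite{NLi,LiM} is therefore correct at one-loop. We now show that it fails outside this family.

Consider the gauge-fixing term
\begin{equation}
{\cal L}_{gf}=-\tfrac12\left(\partial_\mu G^{a\mu}+\eta\,\partial_{\perp\mu}G_\perp^{a\mu}\right)^2 .
\end{equation}
It defines a local linear gauge of the interpolating type studied in \cite{BZ}, and $\eta=0$ is Feynman gauge. It respects boosts along, and rotations about, the direction of the pion. The quadratic form of the gluon field is $q^2g^{\rho\sigma}+\eta(q^\rho q_\perp^\sigma+q_\perp^\rho q^\sigma)+O(\eta^2)$, so that
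\begin{equation}
b^\rho=\eta\,q_\perp^\rho/q^2+O(\eta^2).
\end{equation}
We calculate the derivative $\partial_\eta H^{(1)}$ at $\eta=0$, which must vanish if $H$ is gauge invariant. Only ordinary Feynman denominators occur in it, in contrast to an axial gauge. Moreover $b\cdot u=0$, so that $b_\rho\Gamma_W^\rho=0$ and the vector $u$ drops out.

The two terms with $R(l)$ in Eq.~(\ref{master}) combine through
\[
\hat k\Pi\hat q_\perp+\hat q_\perp\Pi\hat k'=-2\,\vec k_T\cdot\vec q_T\,\Pi .
\]
They give the integral of Eq.~(\ref{box}) with $k_T^2$ replaced by $2\vec k_T\cdot\vec q_T$, which the shift turns into $2sk_T^2$. Their contribution is $2a_sA'$, where $A'$ is defined like $A$ with an extra factor $s$ in the integrand. In particular $0<A'<A$.

The two terms with $R^\rho$ contribute $ig_s^2C_F\int_q(T_0+T_1)/(q^2)^2$, with
\begin{align}
T_0&={\cal N}\epsilon_{\mu\nu}\Tr\big[\Pi\gamma^\mu S(k-p)\hat q_\perp S(l-p)\gamma^\nu S(l)\hat k_\perp\big],\nonumber\\
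T_1&={\cal N}\epsilon_{\mu\nu}\Tr\big[\Pi\hat k_\perp S(l')\gamma^\mu S(l-p)\hat q_\perp S(k-p)\gamma^\nu\big].
\end{align}
In two transverse dimensions one has $\epsilon_{\mu\nu}\gamma^\mu\hat a_\perp\gamma^\nu=0$ and $\gamma_\perp^\mu\hat a_\perp\hat c_\perp=\hat c_\perp\hat a_\perp\gamma_\perp^\mu$. Hence only an even number of transverse matrices can stand between $\gamma^\mu$ and $\gamma^\nu$. One of the two propagators there supplies a transverse matrix, and the other a longitudinal one. The trace with $\Pi\propto\gamma_5\gamma^-$ requires the latter to be $\gamma^+$, and requires the third propagator to supply $\hat l_\perp$.

In $T_0$ the numerator between the photon vertices thus reduces to
\[
-p^-\gamma^+\big[\hat q_\perp\hat l_\perp+(1-y)\hat k_\perp\hat q_\perp\big],
\]
in place of $-p^-\gamma^+$ at tree-level. Moving the bracket through $\gamma^\nu$ reverses the order in each product. Only the part of the resulting transverse product proportional to the unit matrix contributes. $T_1$ gives the same product in the opposite order. Therefore
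\begin{align}
T_j&=\frac N{\Delta\,(l-jP)^2(l-p)^2},\nonumber\\
N&=\tfrac14\Tr\big[\big(\hat l_\perp\hat q_\perp+(1-y)\hat q_\perp\hat k_\perp\big)\hat l_\perp\hat k_\perp\big]\nonumber\\
&=2(\vec l_T\cdot\vec q_T)(\vec l_T\cdot\vec k_T)-l_T^2\,\vec q_T\cdot\vec k_T
+(1-y)\big[2(\vec q_T\cdot\vec k_T)(\vec l_T\cdot\vec k_T)-k_T^2\,\vec q_T\cdot\vec l_T\big].
\end{align}
We apply the shift (\ref{shift}) with $\theta=1$, for which $q_\perp=sk_\perp-\tilde l_\perp$. After averaging over the direction of $\tilde l$,
\[
N\to s\bar s\,(2-s-st)\,k_T^4-2\bar s\,k_T^2\,\tilde l_T^{\,2}.
\]
Eq.~(\ref{loop}) now gives the exact result
\begin{align}
\partial_\eta H^{(1)}&=a_s\left[2A'-\frac{W_0+W_1}\Delta\right],\label{eta}\\
W_j&=\int_0^1ds\,dt\,\bar s^2\left[\frac{(2-s-st)k_T^4}{X_j^2}-\frac{2k_T^2}{X_j}\right].\nonumber
\end{align}
The integral $W_0$ depends only on $r$. We denote it by $w(r)$:
\begin{equation}
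w(r)=\int_0^1dt\left[\frac{(3-t)r^2}{2(r+t\bar r)^2}-\frac r{r+t\bar r}\right]
=\frac{r(3-2r)}{2(1-r)}+\frac{r(2-r)}{2(1-r)^2}\ln r .\label{w}
\end{equation}
It behaves as $r\ln r$ for $r\to0$ and tends to $1/4$ for $r\to1$.

It remains to bound $W_1$. Since $X_1\ge\bar sk_T^2$, its integrand is the difference of two positive terms, each at most $2\bar sk_T^2/X_1$. We use either $X_1\ge X_0$, or $X_1\ge\bar s(k_T^2+t\bar t\,vQ^2)$ with $t\bar t\ge\frac12\min(t,\bar t)$. The two choices give
\begin{equation}
|W_1|\le\frac{2r|\ln r|}{1-r},\qquad
|W_1|\le8\,\frac{k_T^2}{Q^2}\,\frac{|\ln x|}{\bar x}\,\ln\left(1+\frac{Q^2}{k_T^2}\right).\label{Wbound}
\end{equation}
At fixed $r$ one has $k_T^2/Q^2=xr/\bar r$. Eqs.~(\ref{Abound}), (\ref{eta}) and (\ref{Wbound}) then yield
\begin{equation}
\partial_\eta H^{(1)}=-\frac{\alpha_sC_F}{4\pi}\,H^{(0)}\left[\frac{r(3-2r)}{2(1-r)}+\frac{r(2-r)}{2(1-r)^2}\ln r+O(x\ln^2x)\right].\label{leading}
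\end{equation}
The crossed class of diagrams, obtained by $x\to\bar x$, is power suppressed here by Eqs.~(\ref{Abound}), (\ref{w}) and (\ref{Wbound}). The hard part is therefore gauge dependent at leading power.

The surviving term comes from $T_0$. In it a transversely polarized gluon is absorbed by the quark between the two photons, whose virtuality is only of order $k_T^2$. The gauge links do not couple to this gluon, so the wave function has no corresponding term to subtract.

\par\vskip10pt
{\bf 4.} A gauge-dependent hard part would be harmless if the dependence vanished in the convolution (\ref{fact}). The pion wave function is the matrix element of a gauge-invariant operator in a physical state, so it is the same in all gauges, and $\delta F=\int\phi\,\delta H^{(1)}$. Since $A>0$, the one-loop prediction for $F$ depends on $\alpha$ at every $Q$, for every non-negative wave function that is not identically zero.

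We now compare this dependence with the effect of keeping $k_T$ at all. We work at fixed order, and hold $\phi$ fixed as $Q\to\infty$. Let first $\phi=x\bar xf(x,k_T)$, where $f$ and $\partial_xf$ are bounded by a Gaussian in $k_T$ of width $\Lambda$. Define
\[
m=\int d^2k_T\,k_T^2f(0,k_T),\qquad L=\ln\frac{Q^2}{\Lambda^2},\qquad\kappa=\frac{k_T^2}{Q^2}.
\]
At tree-level $H^{(0)}(x,k_T)-H^{(0)}(x,0)=-k_T^2/[x(x+\kappa)Q^4]$. The whole difference from the collinear factorization is thus
\begin{equation}
F^{(0)}-F^{(0)}_{\rm coll}=-\frac{mL+O(1)}{Q^4}.\label{Ftree}
\end{equation}
In the covariant gauge, Eq.~(\ref{Abound}) allows us to insert Eq.~(\ref{Alim}) under the integral:
\begin{equation}
\delta_\alpha F=\frac{2\alpha a_s}{Q^4}\left[\int dx\,d^2k_T\,k_T^2f(x,k_T)\left(1+\frac{x\ln x}{\bar x}\right)+o(1)\right].\label{Falpha}
\end{equation}
In Eq.~(\ref{eta}) the terms $A'$ and $W_1$ contribute $O(L/Q^4)$, by Eqs.~(\ref{Abound}) and (\ref{Wbound}). For the remaining term we use $w=r\ln r+O(r)$ on $0<r<1$, with $r=\kappa/(x+\kappa)$. Then
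\[
-\frac w\Delta=\frac{k_T^2}{Q^4}\,\frac{\ln(1+x/\kappa)+O(1)}{(x+\kappa)^2},\qquad
\int_0^1dx\,\frac{x\ln(1+x/\kappa)}{(x+\kappa)^2}=\frac12\ln^2\left(1+\frac1\kappa\right)+O(1).
\]
Replacing $\bar xf(x,k_T)$ by $f(0,k_T)$ costs $O(L/Q^4)$. Hence
\begin{equation}
\partial_\eta F=\frac{a_s}{2Q^4}\left[mL^2+O(L)\right].\label{Feta}
\end{equation}
Both gauge-dependent terms have the same power of $Q$ as Eq.~(\ref{Ftree}). For $m\neq0$ the ratio of Eq.~(\ref{Feta}) to Eq.~(\ref{Ftree}) is asymptotically $-a_sL/2$. With the coupling taken at the scale $Q$, this ratio does not tend to zero.

Models which do not vanish at the end-point have also been used, together with resummation factors \cite{LiM2}. Let $\phi$ itself be continuous on $0\le x\le1$ and bounded by a Gaussian in $k_T$. We change the variable from $x$ to $r$, with $|dx|/\Delta=|dr|/(rQ^2)$. At fixed $r$, both $\Delta A'$ and $W_1$ tend to zero as $Q\to\infty$. They are dominated by $|\ln\bar r|$ and by the first bound in Eq.~(\ref{Wbound}), which are integrable with $dr/r$. Since $\int_0^1dr\,w(r)/r=1/2-\pi^2/12$, we find
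\begin{equation}
\lim_{Q\to\infty}Q^2\,\partial_\eta F/a_s=\left(\frac{\pi^2}{12}-\frac12\right)\int d^2k_T\,\phi(0,k_T).
\end{equation}
For such wave functions the gauge dependence enters at order $1/Q^2$, the power of the form factor itself.

These results bear on the proposal of \cite{ChLi} to combine gauge-dependent terms with three-parton contributions. Eqs.~(\ref{alpha}) and (\ref{eta}) vanish for $k_T\to0$ at fixed $x$, as the collinear factorization requires. But $H^{(0)}=(1-r)/(xQ^2)$, so the retained $k_T$-dependence is of relative order $r$, while the gauge dependence at small $r$ is of relative order $a_s\,r\ln r$. A power counting that keeps the former cannot discard the latter. Further operators may restore gauge invariance. If they do, they contribute at the same power as the $k_T$-dependence of the hard part, and at leading power for $k_T^2\sim xQ^2$.

\par\vskip10pt
In summary: the one-loop hard part of $\gamma^*\pi\to\gamma$, extracted from off-shell partons, has no gauge-dependent light-cone singularity in the general covariant gauge. It nevertheless depends on the gauge parameter for every $k_T\neq0$, by Eq.~(\ref{alpha}). It depends on the gauge at leading power, by Eq.~(\ref{leading}). Neither the direction $u$, nor a gauge-invariant soft factor, nor the convolution with the wave function removes these terms. We have not evaluated Eq.~(\ref{master}) in axial gauges, and we have not treated higher loops or $B$-decays.

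\end{document}
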